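\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar{\partial}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Splitting good minimal models by holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao, Wang and Zhang proved that a good minimal model becomes a product after an isogeny if it is fibered in $K$-trivial varieties that map onto a fixed abelian variety. We give a short proof by constructing global vector fields from the classical hard Lefschetz theorem and an $L^2$ estimate. It uses neither the minimal model program nor the structure theory of $K$-trivial varieties, and it does not need $\Q$-factoriality.
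\end{abstract}

\maketitle

\section{Introduction}

On a projective variety, a holomorphic 1-form and a holomorphic vector field pair to a constant. If the constant is not zero, then the form vanishes nowhere, and the flow of the field moves the variety along its Albanese torus. It is natural to ask when a 1-form without zeros is accompanied by such a vector field.

Popa and Schnell \cite{PS14} proved that 1-forms without zeros do not exist on varieties of general type. Structure results in lower Kodaira dimension followed, first for surfaces \cite{Sch21} and threefolds \cite{HS21}, and then in higher dimensions \cite{CCH23}. Good minimal models were treated by Church \cite{Chu24} and by Hao, Wang and Zhang \cite{HWZ24}, and a K\"ahler version was recently obtained by Pietig \cite{Pie26}.

The last three works all start from the decomposition of a single $K$-trivial fiber, which for singular projective varieties is due to Kawamata \cite[Theorem 8.3]{Kaw85} (see also \cite{Amb05,Xu20}), and then make it vary in a family. In \cite{HWZ24} this is done with Isom schemes of polarized varieties and a sequence of base changes. The outcome is a birational splitting, which is made biregular by a terminalization, a run of the minimal model program and a decomposition into flops. Church uses relative automorphism and Albanese schemes, and obtains a birational splitting in general and a biregular one for smooth good minimal models. Pietig uses the relative Albanese and Saito's decomposition theorem to construct a torus action over an open subset of the base, and then extends it. General criteria for a birational action on a minimal model to be regular are given by Hanamura \cite{Han87} and Koll\'ar \cite{Kol25}. In this article we construct the vector fields directly, so that the decomposition of the fibers becomes a consequence rather than an input.

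Our conventions are as follows. All varieties are complex. A \textit{fibration} is a surjective projective morphism of normal varieties with connected fibers. A \textit{good minimal model} is a normal projective variety $X$ with canonical singularities such that $K_X$ is semi-ample; it need not be $\Q$-factorial. A \textit{vector field} on $X$ is a section of $\cT_X=\mathcal{H}om(\Omega^1_X,\cO_X)$.

We prove the following statement. It is the main theorem \cite[Theorem 1.1]{HWZ24} of Hao, Wang and Zhang, without their assumption that $X$ is $\Q$-factorial.

\begin{thm}\label{thm:structure}
Let $X$ be a good minimal model, equipped with a fibration $f$ onto a normal projective variety $S$ and a morphism $h$ to an abelian variety $B$.
$$\xymatrix{X\ar[r]^{h}\ar[d]_{f}&B\\ S&}$$
Assume that a general fiber $F$ of $f$ satisfies $K_F\sim_{\Q}0$ and $h(F)=B$. Write $X\xrightarrow{g}A\to B$ for the Stein factorization of $h$. Then
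\begin{itemize}
\item[(1)] $A\to B$ is an isogeny of abelian varieties;
\item[(2)] for some isogeny $A'\to A$ and some fiber $Z$ of $g$, there is an isomorphism $X\times_AA'\cong Z\times A'$ over $A'$.
\end{itemize}
\end{thm}

For completeness we also deduce the two applications to 1-forms, \cite[Theorems 1.2 and 1.3]{HWZ24} (see also \cite[Theorems A and C]{Chu24}). As in those papers, the additional input is the theorem of Popa and Schnell.

\begin{thm}\label{thm:main2}
A smooth good minimal model $X$ carries $r$ pointwise linearly independent holomorphic 1-forms if and only if it has a smooth morphism onto an abelian variety $A$ with $\dim A\geq r$ which becomes a product after an isogeny $A'\to A$.
\end{thm}

\begin{thm}\label{thm:main3}
Let $W$ be a smooth projective variety birational to a good minimal model. If $W$ carries $r$ pointwise linearly independent holomorphic 1-forms, then some finite \'etale cover of $W$ is birational to $Z\times A'$ for a variety $Z$ and an abelian variety $A'$ with $\dim A'\geq r$.
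\end{thm}

\medskip

\textbf{The idea of the proof of Theorem \ref{thm:structure}.} It suffices to find, for each nonzero 1-form $\theta$ on $B$, a vector field $v$ on $X$ with $(h^*\theta)(v)\neq0$. Then $\Aut^0(X)$ acts transitively on $B$, and this action gives the splitting. Suppose for simplicity that the general fibers of the Iitaka fibration are smooth, with a holomorphic volume form $\sigma$ and a K\"ahler form $\omega$. On each of them, hard Lefschetz provides a unique vector field $v$ such that
$$[i\omega\wedge\iota_v\sigma]=[\bar\theta\wedge\sigma],$$
and these fields form a rational vector field on $X$. Stokes' theorem gives, on each fiber,
$$\int|v|^2\,|\sigma|^2=\int\theta(v)\,|\sigma|^2 .$$
We use this identity twice. It bounds the mean of $|v|^2$ independently of the fiber, so $v$ is square integrable and therefore has no poles. It also shows that $\theta(v)=0$ forces $v=0$, which happens only if $\theta$ vanishes on the fibers. The degenerate fibers are never examined.

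Several ingredients have earlier sources. Turning vector fields into forms by a volume form, in order to apply Hodge theory, is classical for a single $K$-trivial variety; see \cite[Section 8]{Kaw85} and \cite{GKP16}. Inverting the Lefschetz operator along a fibration was suggested by Takegoshi's splitting of this operator on higher direct images of canonical sheaves \cite{Tak95}. We do not use his theorem, since the identity above gives the required control at the degenerate fibers. The passage from a group action to a product goes back to Nishi and Matsumura \cite{Mat63} (see also \cite{Bri10}). It is used in \cite{Xu20,Chu24}, and it is combined with lifts of vector fields by Li and Xu \cite{LX26}. Our contribution is the direct proof of Proposition \ref{prop:field}.

\section{Vector fields on good minimal models}

A pluricanonical form $s=a\,(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$ on a complex manifold defines a measure $|s|^{2/m}$, equal to $|a|^{2/m}$ times the Lebesgue measure in the coordinates $z_j$. If a K\"ahler form equals $i\sum dz_j\wedge d\bar z_j$ at a point, we take the vectors $\partial/\partial z_j$ to be orthonormal there. We write $\iota_w$ for contraction with a vector field $w$.

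\subsection{An integral identity}

Let $M$ be a projective manifold of pure dimension $d\geq1$, possibly disconnected, with a K\"ahler form $\omega$. We need two facts from Hodge theory. Holomorphic forms on $M$ are closed, and the map
\begin{equation}\label{eq:HL}
H^0(M,\Omega_M^{d-1})\longrightarrow H^1(M,\Omega^d_M),\qquad \beta\longmapsto[i\omega\wedge\beta],
\end{equation}
is bijective. The second fact is the $(d-1,0)$-component of the hard Lefschetz theorem \cite[Theorem 6.25]{Voi02}.

\begin{lem}\label{lem:identity}
Let $\theta$, $\beta$, $\sigma$ be holomorphic forms on $M$ of degrees $1$, $d-1$, $d$ such that $\bar\theta\wedge\sigma-i\omega\wedge\beta$ is $\dbar$-exact. Assume that $\sigma$ has no zero on a dense Zariski open subset $M^\circ$, and define a vector field $w$ on $M^\circ$ by $\iota_w\sigma=\beta$. Then
$$\int_{M^\circ}|w|^2\,|\sigma|^2=\int_{M^\circ}\theta(w)\,|\sigma|^2\leq\int_M|\theta|^2\,|\sigma|^2 .$$
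\end{lem}

\begin{proof}
A $\dbar$-exact form of type $(d,1)$ is exact, and $\bar\beta$ is closed. By Stokes' theorem,
$$\int_M i\omega\wedge\beta\wedge\bar\beta=\int_M\bar\theta\wedge\sigma\wedge\bar\beta .$$
At a point of $M^\circ$, choose coordinates in which $\omega=i\sum dz_j\wedge d\bar z_j$ and $w=a\,\partial/\partial z_1$. There $\sigma=dz_1\wedge\tau$ and $\beta=a\tau$, where $\tau$ is a multiple of $dz_2\wedge\dots\wedge dz_d$. Hence the two integrands are
$$(-1)^d\,|w|^2\,\sigma\wedge\bar\sigma\qquad\text{and}\qquad(-1)^d\,\overline{\theta(w)}\,\sigma\wedge\bar\sigma .$$
So the first two integrals in the statement converge absolutely and are conjugate. The first is real, so they are equal. The inequality now follows from Cauchy--Schwarz.
\end{proof}

\subsection{Construction of vector fields}

Let $X$ be a good minimal model of dimension $n$, and let $\varphi\colon X\to T$ be its Iitaka fibration. Thus $\cO_X(mK_X)\cong\varphi^*H$ for some $m>0$ and some very ample line bundle $H$ on $T$, and $H^0(X,mK_X)=H^0(T,H)$.

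\begin{prop}\label{prop:field}
Let $\theta$ be the pullback of a holomorphic 1-form under a morphism from $X$ to an abelian variety. If $\theta(v)=0$ for every $v\in H^0(X,\cT_X)$, then $\theta$ restricts to zero on the smooth locus of a general fiber of $\varphi$.
\end{prop}

\begin{proof}
We may assume that $d:=n-\dim T\geq1$. All further pullbacks of $\theta$ are again denoted by $\theta$. The proof has four steps.

\medskip

\textbf{Step 1}. \textit{We take a root of a pluricanonical form.}

Fix $0\neq s\in H^0(X,mK_X)$. Over $X_{\reg}\setminus\{s=0\}$, the $m$-th roots of $s$ form a finite \'etale cover, which carries a tautological $n$-form $\sigma$ without zeros. Choose a smooth projective compactification $Y$ of a connected component of this cover, such that the covering map extends to a morphism $\pi\colon Y\to X$ factoring through a resolution of $X$. As $X$ has canonical singularities, every $s'\in H^0(X,mK_X)$ pulls back to a regular $m$-canonical form $\pi^*s'$ on $Y$. In particular $\sigma$ is regular on $Y$, because $\sigma^{\otimes m}=\pi^*s$.

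Put $p=\varphi\circ\pi$, and let $X_t$ and $Y_t$ denote the fibers of $\varphi$ and $p$. For a smooth dense open subset $U\subseteq T$, put
$$X^\circ=X_{\reg}\cap\varphi^{-1}(U),\qquad Y^\circ=\pi^{-1}(X^\circ),$$
and write $X_t^\circ$, $Y_t^\circ$ for their fibers. We take $U$ so small that
\begin{itemize}
\item[(a)] $s$ has no zero over $U$, and $U$ has a regular form $\eta$ of top degree without zeros;
\item[(b)] $p$ is smooth over $U$, and on $U$ the sheaves $p_*\Omega^{d-1}_{Y/T}$ and $R^1p_*\Omega^d_{Y/T}$ are locally free and commute with base change;
\item[(c)] for $t\in U$, the fiber $X_t$ is normal, $X_t\setminus X_t^\circ$ has codimension at least two in $X_t$, and $Y_t^\circ$ is dense in $Y_t$.
\end{itemize}
Then $Y^\circ\to X^\circ$ is finite \'etale, say of degree $e$. So a function or a vector field on $Y^\circ$ has an \textit{average} on $X^\circ$, namely $1/e$ times its sum over the sheets. Over $U$ we write $\sigma=\sigma_{\mathrm{rel}}\wedge p^*\eta$, where $\sigma_{\mathrm{rel}}$ is a section of $\Omega^d_{Y/T}$. Its restriction $\sigma_t$ to $Y_t$ has no zero on $Y_t^\circ$.

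\medskip

\textbf{Step 2}. \textit{We construct a vector field $v$ on $X^\circ$.}

Give $X_{\reg}$ the Fubini--Study metric of a projective embedding of $X$. Choose a K\"ahler form $\omega$ on $Y$ which dominates the pullback of the Fubini--Study form, and set $C=\max_Y|\theta|^2$. By GAGA, we may regard $[i\omega]\in H^1(Y,\Omega^1_Y)$ and $[\bar\theta]\in H^1(Y,\cO_Y)$ as classes in Zariski cohomology. Cup product with $[i\omega]$ is a homomorphism of vector bundles on $U$,
$$p_*\Omega^{d-1}_{Y/T}\big|_U\longrightarrow R^1p_*\Omega^d_{Y/T}\big|_U .$$
Its fiber at $t$ is the map \eqref{eq:HL} for $Y_t$, so it is an isomorphism. Let $\beta$ be the preimage of the section $[\bar\theta]\cup\sigma_{\mathrm{rel}}$. It is a regular relative $(d-1)$-form on $p^{-1}(U)$, and for every $t\in U$,
\begin{equation}\label{eq:exact}
\bar\theta\wedge\sigma_t-i\omega\wedge\beta_t\quad\text{is $\dbar$-exact on }Y_t .
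\end{equation}
Let $w$ be the regular vector field on $Y^\circ$, tangent to the fibers of $p$, with $\iota_w\sigma_{\mathrm{rel}}=\beta$. Lemma \ref{lem:identity} gives, for every $t\in U$,
\begin{equation}\label{eq:key}
\int_{Y_t^\circ}|w|^2\,|\sigma_t|^2=\int_{Y_t^\circ}\theta(w)\,|\sigma_t|^2\leq C\int_{Y_t}|\sigma_t|^2 .
\end{equation}
We define $v$ to be the average of $w$. It is a regular vector field on $X^\circ$.

\medskip

\textbf{Step 3}. \textit{We show that $v$ extends to $X$.}

Let $x\in X_{\reg}$. Since $|mK_X|$ is base point free, there is $s'\in H^0(X,mK_X)$ with $s'(x)\neq0$. Both $s$ and $s'$ come from $T$, so over $U$ we have $s'=(\lambda\circ\varphi)\,s$ for a regular function $\lambda$ on $U$. By the choice of $\omega$ and convexity, $|v|^2$ is at most the average of $|w|^2$. Fubini's theorem and \eqref{eq:key} now give
\begin{align*}
e\int_{X^\circ}|v|^2\,|s'|^{2/m}&\leq\int_{Y^\circ}|w|^2\,|\pi^*s'|^{2/m}\\
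&=\int_U\Big(\int_{Y_t^\circ}|w|^2\,|\sigma_t|^2\Big)|\lambda|^{2/m}\,|\eta|^2\\
&\leq C\int_U\Big(\int_{Y_t}|\sigma_t|^2\Big)|\lambda|^{2/m}\,|\eta|^2
=C\int_Y|\pi^*s'|^{2/m}<\infty .
\end{align*}
The measure $|s'|^{2/m}$ has a continuous positive density near $x$. Hence the coefficients of $v$ in an algebraic local frame are rational functions which are square integrable near $x$. Such functions have no polar divisor through $x$, because $z^{-k}$ is not square integrable on a disc for $k\geq1$. Thus $v$ is regular on $X_{\reg}$. As $X$ is normal, $v\in H^0(X,\cT_X)$.

\medskip

\textbf{Step 4}. \textit{We show that $\theta$ restricts to zero on $X_t^\circ$ for every $t\in U$.}

By Step 3 and the hypothesis, $\theta(v)=0$. In other words, the function $\theta(w)$ has average zero. The measure $|\sigma_t|^2$ on $Y_t^\circ$ is pulled back from $X_t^\circ$, since the values of $\sigma$ on the different sheets differ by roots of unity. So the middle integral in \eqref{eq:key} vanishes. It follows that $w=0$ on $Y_t^\circ$, and hence $\beta_t=0$.

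By \eqref{eq:exact}, we now have $\bar\theta\wedge\sigma_t=\dbar\gamma$ for a smooth $(d,0)$-form $\gamma$ on $Y_t$. Then $\dbar(\gamma/\sigma_t)=\bar\theta$ on $Y_t^\circ$, and the average $u$ of $\gamma/\sigma_t$ satisfies
$$\dbar u=\bar\theta\quad\text{on }X_t^\circ .$$
Near any point of $X_t$ we can write $\theta=d\ell$ with $\ell$ holomorphic, by pulling back a local primitive from the abelian variety. The function $u-\bar\ell$ is holomorphic where it is defined. By (c) and Riemann's extension theorem on normal spaces, it extends holomorphically across $X_t\setminus X_t^\circ$. Therefore $u\circ\pi$ extends to a function on the compact manifold $Y_t$ which is locally the sum of a holomorphic and an antiholomorphic function. By the maximum principle it is locally constant. We conclude that $\bar\theta=\dbar u=0$ on $X_t^\circ$.
\end{proof}

\subsection{Automorphisms and splitting}

Apart from Corollary \ref{cor:coset}, this subsection is standard (compare \cite{Mat63,Bri10}). We keep $X$ and $\varphi$ as above, and let $h\colon X\to B$ be any morphism to an abelian variety.

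The group $G=\Aut^0(X)$ is a connected algebraic group with Lie algebra $H^0(X,\cT_X)$ \cite{MO67}. A resolution of $X$ carries a nonzero pluricanonical form, so $X$ is not uniruled. Hence $G$ contains neither $\mathbb{G}_a$ nor $\mathbb{G}_m$, and so it has no nontrivial connected linear subgroup. By Chevalley's theorem, every connected algebraic group is an extension of an abelian variety by a connected linear group. Thus $G$ is an abelian variety.

The morphism $G\times X\to B$, $(a,x)\mapsto h(a\cdot x)-h(x)$, vanishes on $\{\mathrm{id}\}\times X$. By the rigidity lemma \cite[Section 4]{Mum70} it depends only on $a$. We obtain a homomorphism $\rho\colon G\to B$ with
$$h(a\cdot x)=h(x)+\rho(a).$$

\begin{cor}\label{cor:coset}
The morphism $h$ maps a general fiber of $\varphi$ into a coset of $\rho(G)$.
\end{cor}

\begin{proof}
The composite $q\colon X\to B/\rho(G)$ is $G$-invariant. So the pullback by $q$ of any holomorphic 1-form annihilates $H^0(X,\cT_X)$. Applying Proposition \ref{prop:field} to a basis of these forms, we see that the restriction of $q$ to the smooth locus of a general fiber has zero differential. Hence $q$ is constant on that fiber.
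\end{proof}

\begin{lem}\label{lem:split}
If $\rho$ is surjective, then the Stein factorization $X\xrightarrow{g}A\to B$ of $h$ satisfies (1) and (2) of Theorem \ref{thm:structure}.
\end{lem}

\begin{proof}
By Poincar\'e reducibility \cite[Section 19]{Mum70}, $\rho$ restricts to an isogeny $A'\to B$ on some abelian subvariety $A'\subseteq G$. Since $h$ is equivariant, $A'$ acts on $A=\mathrm{Spec}_B\,h_*\cO_X$, and both $g$ and the finite morphism $A\to B$ are equivariant. Choose $o\in A$ over $0\in B$. Its orbit is closed and maps onto $B$, so it is all of $A$. Thus $A$ is the quotient of $A'$ by the finite stabilizer of $o$, and $A'\to A\to B$ are isogenies of abelian varieties. Let $Z$ be the scheme-theoretic fiber $g^{-1}(o)$. The morphism
$$Z\times A'\longrightarrow X\times_AA',\qquad(z,a)\longmapsto(a\cdot z,a),$$
is an isomorphism over $A'$, with inverse $(x,a)\mapsto(a^{-1}\cdot x,a)$.
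\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $\varphi\colon X\to T$ and $H$ be as in Section 2. For a general fiber $F$ of $f$, adjunction gives $K_X|_F\sim_{\Q}K_F\sim_{\Q}0$. So $\varphi^*H|_F$ is torsion, and $\varphi(F)$ is a point. These fibers $F$ cover a dense open subset of $X$. Hence a general fiber of $\varphi$ contains one of them, and therefore maps onto $B$. By Corollary \ref{cor:coset}, $\rho(G)=B$, and Lemma \ref{lem:split} finishes the proof.
\end{proof}

The applications rely on the following result.

\begin{thm}[{\cite[Theorem 2.1]{PS14}}]\label{thm:PS}
Let $q\colon W\to Q$ be a morphism from a smooth projective variety to an abelian variety. Assume that $H^0(W,\cO_W(kK_W)\otimes q^*L^{-1})\neq0$ for some $k\geq1$ and some ample line bundle $L$ on $Q$. Then every form in $q^*H^0(Q,\Omega^1_Q)$ has a zero.
\end{thm}

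\begin{proof}[Proof of Theorems \ref{thm:main2} and \ref{thm:main3}]
Let $W$ be a smooth projective variety with pointwise linearly independent holomorphic 1-forms $\theta_1,\dots,\theta_r$, and let $X$ be a good minimal model birational to $W$. For Theorem \ref{thm:main2} we take $W=X$. Canonical singularities are rational, so the Albanese map of $W$ induces a morphism $h\colon X\to\mathrm{Alb}(W)$ \cite[Lemma 8.1]{Kaw85}. Put $B_0=\rho(G)$ and $Q=\mathrm{Alb}(W)/B_0$. Let $q_X$ and $q_W$ be the induced morphisms from $X$ and $W$ to $Q$, and let $L$ be ample on $Q$.

By Corollary \ref{cor:coset}, $q_X$ contracts a general fiber of $\varphi$, so $\varphi_*q_X^*L^{-1}\neq0$. For $k\gg0$ we get
$$H^0\big(X,\cO_X(kmK_X)\otimes q_X^*L^{-1}\big)=H^0\big(T,H^{\otimes k}\otimes\varphi_*q_X^*L^{-1}\big)\neq0 .$$
Since $X$ has canonical singularities, a nonzero section lifts to a common resolution of $X$ and $W$, and gives a nonzero section of $\cO_W(kmK_W)\otimes q_W^*L^{-1}$. By Theorem \ref{thm:PS}, the subspace $q_W^*H^0(Q,\Omega^1_Q)$ of $H^0(W,\Omega^1_W)$ meets the span of $\theta_1,\dots,\theta_r$ only in $0$. Its codimension is $\dim B_0$, so $\dim B_0\geq r$.

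Choose a quotient $\mathrm{Alb}(W)\to B$ which restricts to an isogeny $B_0\to B$. Lemma \ref{lem:split}, applied to $X\to B$, yields a fibration $g\colon X\to A$ onto an abelian variety with $\dim A\geq r$, and an isogeny $A'\to A$ with $X\times_AA'\cong Z\times A'$. The rational map $W\dashrightarrow A$ is a morphism because $W$ is smooth. So $W\times_AA'$ is a finite \'etale cover of $W$ birational to $Z\times A'$, which proves Theorem \ref{thm:main3}.

If $W=X$, then $Z\times A'$ is smooth, hence so are $Z$ and $g$. Conversely, a smooth morphism onto $A$ pulls a basis of $H^0(A,\Omega^1_A)$ back to pointwise linearly independent forms. This proves Theorem \ref{thm:main2}.
\end{proof}

\end{document}
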